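\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\SL}{\mathit{sl}}
\newcommand{\TB}{\mathit{tb}}
\newcommand{\rot}{\mathit{rot}}
\newcommand{\maxtb}{\overline{\mathit{tb}}}
\newcommand{\maxsl}{\overline{\mathit{sl}}}
\newcommand{\dpsi}{\psi^{\mathit{diff}}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Transverse invariants and weighted flypes]{Transverse invariants from Khovanov homology, weighted flypes and the Thurston--Bennequin bound}
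\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ng and Sarkar proved that the filtered Plamenevskaya invariant is unchanged by negative flypes. We extend this to every isotopy that preserves a system of braid boxes satisfying a Thurston--Bennequin inequality, and we prove the same for their difference invariant and their cohomotopy invariant. This covers the weighted flypes of Birman and Menasco. It also covers every isotopy between transverse links whose common self-linking number is at most the maximal Thurston--Bennequin number, including pairs that need arbitrarily many stabilizations to become transversely isotopic. Finally, we show that in any fixed link type, Wu's $\mathfrak{sl}_n$ invariant is determined by the self-linking number for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

A transverse link in standard contact $\R^3$ can be presented as a closed braid $K$. Its \emph{classical invariants} are its smooth type and its self-linking number $\SL(K)$, the writhe minus the number of strands. A transverse invariant is \emph{effective} if it separates two links whose classical invariants coincide. Knot Floer homology contains an effective invariant \cite{NOT}. Whether Plamenevskaya's class in Khovanov homology \cite{Pla} is effective is a long-standing question, as is the same question for Wu's classes $\psi_n$ in $\mathfrak{sl}_n$ homology \cite{Wu1}.

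Lipshitz, Ng and Sarkar \cite{LNS} refined Plamenevskaya's class to filtered classes $\psi^+$ and $\psi^-$, a difference class $\dpsi$, and a stable cohomotopy class $\Psi$. Their main theorem says that $\psi^+$ and $\psi^-$ do not change under the negative flype
\begin{equation}\label{eq:flype}
A\sigma_m^kB\sigma_m^{-1}\longleftrightarrow A\sigma_m^{-1}B\sigma_m^k,\qquad A,B\in B_m.
\end{equation}
They proved this for $\dpsi$ only when $k\geq0$, and left the behavior of $\Psi$ open. Flype-equivalent knots become transversely isotopic after one stabilization. As the simplest known examples that are not flype-equivalent, they pointed to the cables of the trefoil classified by Etnyre, LaFountain and Tosun \cite{ELT}, which they believed too large for computation. Collari \cite{Col1} later recast $\psi^+$ and $\psi^-$ in graded Bar-Natan homology and deduced the flype invariance of some numerical invariants. He also showed that, over fields of characteristic other than $2$, the vanishing of Plamenevskaya's class is not effective for prime knots with at most $11$ crossings.

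We prove an invariance theorem that places no limit on the number of stabilizations. Enclose some subwords of $K$ in boxes, and suppose that inserting positive crossings into the boxes can produce a closed braid $\wt K$ with
\[
\SL(\wt K)\leq\maxtb(\wt K),
\]
where $\maxtb$ is the maximal Thurston--Bennequin number of the link type. Then \emph{every} smooth isotopy that carries $K$ and its boxes to a closed braid with the same self-linking number preserves $\psi^+$, $\psi^-$ and $\dpsi$ (Theorem~\ref{thm:main}), and also $\Psi$ (Theorem~\ref{thm:cohtpy}).

The hypothesis holds for the general negative flypes of Birman and Menasco \cite{BM}, in which the strands carry arbitrary weights. The move \eqref{eq:flype} is the case where all weights are one. Thus we recover the theorem of \cite{LNS}, remove the restriction $k\geq0$, and show that $\Psi$ does not detect flypes. With no boxes, the hypothesis reads $\SL(K)\leq\maxtb(K)$ and the isotopy is unrestricted. It follows that none of these invariants is effective on any cable of a positive torus knot. In particular, none detects the examples of \cite{ELT}.

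For Wu's invariants, a similar argument needs no hypothesis on the link once $n$ is large. If some closed braid of maximal self-linking number in a link type has $c$ negative crossings, then $\psi_n$ is not effective in that link type for $n\geq\max(3,c+2)$; see Theorem~\ref{thm:wu}. Wu conjectured in the arXiv version of \cite{Wu1} that the sequence $\{\psi_n\}$ is effective. In each link type, only finitely many terms could be responsible for this.

We do not decide whether Plamenevskaya's class is effective in general. Remark~\ref{rem:limits} explains where the method stops.

The proofs combine several known ingredients. That ineffectiveness follows from a vanishing condition in homological degree $-1$ is due to \cite[Section 4.5]{LNS}; see also \cite{Col1}. The condition often fails for $K$ itself. We impose it instead on $\wt K$, where Ng's Khovanov bound \cite{Ng} supplies it, and return to $K$ by functoriality and Plamenevskaya's observation that her class survives the removal of a positive crossing.

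\section{Some isotopies of closed braids}

We write $K$ both for a closed braid diagram and for the oriented link it represents. Braid words are read from left to right, and $\Delta_n\in B_n$ is the positive half twist. A \emph{permutation braid} is a positive braid in which any two strands cross at most once.

\subsection{Boxes and fronts}

A \emph{box} for $K$ is a ball $D\times[-1,1]\subset\R^3$, where $D$ is a rectangle in the plane that meets the diagram in a braid word on some adjacent strands. Let $\Bx$ be a finite, possibly empty, family of disjoint boxes.

\begin{definition}
An \emph{isotopy from $(K,\Bx)$ to $(K',\Bx')$} is an ambient isotopy $h_t$ of $\R^3$ with $h_1(K)=K'$, such that $h_1$ takes the boxes of $\Bx$ onto those of $\Bx'$. Corresponding boxes must contain the same word, and $h_1$ must restrict to the evident identification between them.
\end{definition}

Nothing is required at intermediate times. In particular, $h_t(K)$ need not be a closed braid.

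\begin{definition}
An \emph{enlargement} of $(K,\Bx)$ is a closed braid $\wt K$ obtained by inserting $\nu\geq0$ positive letters anywhere in the words inside the boxes. We say that $(K,\Bx)$ has \emph{defect at most $d$} if some enlargement satisfies
\[
\SL(\wt K)\leq\maxtb(\wt K)+d.
\]
\end{definition}

Note that $\SL(\wt K)=\SL(K)+\nu$. An isotopy from $(K,\Bx)$ to $(K',\Bx')$ carries $\wt K$ to the enlargement $\wt K'$ of $(K',\Bx')$ made by the same insertions.

\begin{proposition}\label{prop:defect}
Suppose that $K$ is the closure of a concatenation, in any order, of words lying in boxes, positive letters, and at most two inverses of permutation braids. Then $(K,\Bx)$ has defect at most $0$.
\end{proposition}

\begin{proof}
Let $K$ have $n$ strands. Form $\wt K$ by inserting $\sigma_i$ after each letter $\sigma_i^{-1}$ in a box. Each box then represents a positive braid. If $X$ is a permutation braid, then $\Delta_nX^{-1}$ is positive. Conjugation by $\Delta_n$ preserves positivity, so $\wt K$ is the closure of a braid $\Delta_n^{-2}P$, with $P$ a positive word of length $|P|$.

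Take the front of the Legendrian unknot with two cusps and no crossings. Form $n$ nearby vertical translates, all oriented the same way, and insert $P$ among the $n$ upper strands. The contact framing of this unknot is $-1$, so the resulting Legendrian link $L$ has the smooth type of $\wt K$. Its front has $|P|$ positive crossings, $n(n-1)$ negative crossings near the cusps, and $n$ right cusps. Hence
\[
\maxtb(\wt K)\geq\TB(L)=|P|-n(n-1)-n=\SL(\wt K).\qedhere
\]
\end{proof}

\subsection{Weighted flypes}

We write out the negative flype template of \cite{BM} in braid words. Let $X_{s,t}\in B_{s+t}$ be the permutation braid that moves the first $s$ strands, as a parallel bundle, past the last $t$. Choose nonnegative integers $p,q,p',q',\ell$ with
\[
p+q=p'+q'=r,\qquad \ell+r\geq q+q',
\]
and words $A\in B_{\ell+p}$, $B\in B_{\ell+p'}$ and $R\in B_r$. Below, $A$ and $B$ act on the first strands, $\langle W\rangle$ denotes $W$ acting on the last strands, and $\otimes$ places braids side by side.

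\begin{definition}
A \emph{negative weighted flype} replaces the closure $K$ of
\[
A\,\langle R\rangle\,B\,\langle X_{q',q}^{-1}\rangle\in B_{\ell+r}
\]
by the closure $K'$ of
\[
A\,\langle X_{p',p}^{-1}\rangle\,B\,\bigl\langle(\Delta_q^{-1}\otimes\Delta_p)\,\Delta_r^{-1}R\,\Delta_r\,(\Delta_{q'}^{-1}\otimes\Delta_{p'})\bigr\rangle\in B_{\ell+p+p'}.
\]
\end{definition}

This is the classical flype, performed on ribbons. Four ribbons, carrying $p$, $q$, $p'$ and $q'$ strands, are attached to the box $R$. Turning the box over undoes the crossing of the ribbons of weights $q$ and $q'$, and crosses those of weights $p$ and $p'$. It also puts a half twist in each ribbon, and the overturned box is $\Delta_r^{-1}R\Delta_r$. Thus the move is an isotopy from $(K,\Bx)$ to $(K',\Bx')$, with boxes $A$, $B$ and $R$. Counting letters gives
\[
\SL(K')=\SL(K)-2(p'-q),
\]
so the self-linking number is preserved exactly when the number of strands is. For $p=q=p'=q'=1$ we obtain \eqref{eq:flype}. The sequence of moves used for \eqref{eq:flype} in \cite[Section 2.1]{LNS} also keeps the three boxes intact.

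The only crossings of $K$ outside the boxes form the inverse of one permutation braid. Proposition~\ref{prop:defect} therefore gives the following.

\begin{corollary}\label{cor:flype-defect}
In a negative weighted flype, $(K,\Bx)$ has defect at most $0$, for all weights and all words $A$, $B$ and $R$.
\end{corollary}

\subsection{Isotopies without boxes}

If $\Bx=\emptyset$, every isotopy is allowed, and the defect is at most $0$ exactly when $\SL(K)\leq\maxtb(K)$.

\begin{proposition}\label{prop:noboxes}
The inequality $\SL(K)\leq\maxtb(K)$ holds in each of the following cases.
\begin{enumerate}
\item $K$ is the transverse pushoff of a Legendrian link $L$ with $\rot(L)\geq0$.
\item $K$ is a cable of a positive torus knot, and its transverse type is not determined by its classical invariants.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, $\SL(K)=\TB(L)-\rot(L)$. For the second we use the classification in \cite[Section 1.1]{ELT}. If the $(r,s)$-cable of a positive torus knot is not transversely simple, then $\maxtb=rs$, and there is a unique transverse representative with the maximal self-linking number $\maxsl$. Every other nondestabilizable representative has self-linking number at most $2rs-\maxsl$, which is at most $rs$ because $\maxsl\geq\maxtb$. So a representative with $\SL>rs$ is an iterated stabilization of the maximal one, and is determined by $\SL$.
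\end{proof}

The second case contains pairs with equal classical invariants that need arbitrarily many stabilizations to become transversely isotopic \cite{ELT}. Those needing two or more are not flype-equivalent \cite[Section 2.1]{LNS}.

\section{Some properties of the Bar-Natan complex}

\subsection{The complex and its canonical cycles}\label{sec:facts}

We use the conventions of \cite{LNS}. Let $V=\Z\langle x_+,x_-\rangle$ and put $\bar x=x_--x_+$. The Frobenius algebra $V$ has unit $x_+$, and
\[
x_-^2=x_-,\qquad \bar x^2=-\bar x,\qquad x_-\bar x=0.
\]
For $x\in\{x_-,\bar x\}$, the comultiplication sends $x$ to $x\otimes x$ and the counit sends $x$ to $1$.

Applying $V$ to the cube of resolutions of $K$ gives the Bar-Natan complex $(\C(K),\delta)$. For a vertex $v$, let $c(v)$ be the number of circles in the resolution $K_v$, and put $s(v)=n_+-2n_-+|v|$, where $n_\pm$ count the positive and negative crossings. A labeling of $K_v$ by $x_+$ and $x_-$ has quantum grading $s(v)+\#x_+-\#x_-$. These gradings all have the parity of $\SL(K)$, and we only use indices of that parity. The generators of grading at least $j$ span a subcomplex $\F_j\C(K)$, and $\F_j/\F_{j+2}$ computes $\Kh^{*,j}(K)$.

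Labeling the concentric circles of the oriented resolution alternately by $x_-$ and $\bar x$, in the two possible ways, gives cycles $\psi^+(K)$ and $\psi^-(K)$ in $\F_{\SL(K)}\C^0(K)$. We write $\psi$ for either one. Their common leading term $\psi_{0,1}(K)$, which labels every circle by $x_-$, represents Plamenevskaya's class. The difference $\dpsi=\psi^+-\psi^-$ is regarded as a cycle in $\F_{\SL(K)+2}$.

We need three published results.

\begin{enumerate}
\item[(F1)] \emph{Functoriality} \cite{BN}. An oriented cobordism $\Sigma\subset\R^3\times[0,1]$ induces a chain map taking $\F_j$ to $\F_{j+\chi(\Sigma)}$, compatibly with composition. Cobordisms isotopic rel boundary induce maps that agree up to sign and a homotopy taking $\F_j$ to $\F_{j+\chi(\Sigma)}$. In particular, an isotopy induces a filtered homotopy equivalence $f$. The matrix entries of $f$, like those of $\delta$, are integer combinations of the maps induced by surfaces $S$ from $K_v$ to $K'_{v'}$ with $s(v')+\chi(S)=s(v)$.

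\item[(F2)] \emph{Invariance without the filtration} \cite{Ras,LNS,San}. For any isotopy from $K$ to $K'$, we have $[f\psi(K)]=\pm[\psi(K')]$ in $H^0(\C(K'))$.

\item[(F3)] \emph{Ng's bound} \cite[Theorem 1]{Ng}. For any oriented link $K$, we have $\Kh^{i,j}(K;\Z)=0$ whenever $j-i<\maxtb(K)$.
\end{enumerate}

We use Bar-Natan's maps throughout. The Reidemeister maps of \cite{LNS} agree with them up to sign and filtered homotopy, because both are local equivalences between tangles isotopic to a crossingless one; compare \cite[Section 8]{BN}.

\begin{lemma}\label{lem:inject}
If $m\leq\maxtb(K)$, then $H^0(\F_m\C(K))\to H^0(\C(K))$ is injective.
\end{lemma}

\begin{proof}
The kernel is a quotient of $H^{-1}(\C/\F_m)$. The complex $\C/\F_m$ has a finite filtration whose graded pieces have homology $\Kh^{*,j}(K)$ with $j\leq m-2$. For such $j$ we have $j+1<\maxtb(K)$, so $\Kh^{-1,j}(K)=0$ by (F3).
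\end{proof}

\subsection{Removing positive crossings}\label{sec:remove}

A positive letter can be deleted by a local cobordism. First attach a saddle joining the two left-hand ends of the crossing, which leaves a positive curl on the right-hand strand. Then remove the curl by a Reidemeister I move. Doing this for each inserted letter of an enlargement gives a cobordism $\Sigma$ from $\wt K$ to $K$, with $\chi(\Sigma)=-\nu$, that is a product outside the boxes. Let $\rho\colon\C(\wt K)\to\C(K)$ be its map. For $\psi_{0,1}$, the next lemma is due to Plamenevskaya \cite{Pla}.

\begin{lemma}\label{lem:remove}
Up to a common sign, $\rho$ takes $\psi^+(\wt K)$ to $\psi^+(K)$ and $\psi^-(\wt K)$ to $\psi^-(K)$.
\end{lemma}

\begin{proof}
Consider one letter. In the oriented resolution, the saddle splits a small circle off a circle labeled $x\in\{x_-,\bar x\}$, and sends $x$ to $x\otimes x$. The map removing the positive curl then applies the counit to the small circle, which gives the factor $1$.
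\end{proof}

\begin{lemma}\label{lem:square}
Let $h_t$ be an isotopy from $(K,\Bx)$ to $(K',\Bx')$, and let $\Sigma$ and $\Sigma'$ be the cobordisms for corresponding enlargements. Let $T$ and $\wt T$ be the traces of $h_t(K)$ and $h_t(\wt K)$. Then $T\circ\Sigma$ and $\Sigma'\circ\wt T$ are isotopic rel boundary.
\end{lemma}

\begin{proof}
Since $h_1$ identifies corresponding boxes, $\Sigma'=(h_1\times\mathrm{id})(\Sigma)$. Arrange that $\Sigma$ is a product outside the middle third of $[0,1]$. A function $\lambda\colon[0,1]\to[0,1]$ fixing both endpoints defines a diffeomorphism $(y,t)\mapsto(h_{\lambda(t)}(y),t)$ of $\R^3\times[0,1]$. The image of $\Sigma$ is $T\circ\Sigma$ if $\lambda$ rises only in the last third, and $\Sigma'\circ\wt T$ if $\lambda$ rises only in the first third. Interpolate linearly between these two functions.
\end{proof}

\subsection{An involution}

The symmetry of $V$ exchanging $x_-$ and $\bar x$ is well known; see Khovanov and Sano \cite{KS} for a systematic account. We need the following form of it.

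\begin{lemma}\label{lem:involution}
For each $m$ there is a filtered chain involution $\iota_m$ of $\C(K)$ such that:
\begin{enumerate}
\item $\iota_m$ commutes with the maps induced by isotopies;
\item $\iota_m$ acts on $\F_j/\F_{j+2}$ by $(-1)^{(j-m)/2}$;
\item if $m=\SL(K)$, then $\iota_m\psi^+(K)=\psi^-(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\colon V\to V$ exchange $x_-$ and $\bar x$, so that $a(x_+)=-x_+$. It commutes with splits and deaths, and anticommutes with merges and births. For a surface $S$ from $c$ circles to $c'$ circles, the number of births minus the number of merges is $(\chi(S)+c'-c)/2$. Therefore
\[
a^{\otimes c'}\circ S=(-1)^{(\chi(S)+c'-c)/2}\,S\circ a^{\otimes c}.
\]
Put $\mu(v)=s(v)-c(v)$, and define $\iota_m$ over the vertex $v$ to be
\[
(-1)^{(\mu(v)-m)/2}\,a^{\otimes c(v)}.
\]
If $s(v')+\chi(S)=s(v)$, then $\mu(v)-\mu(v')=\chi(S)+c(v')-c(v)$, so $\iota_m$ commutes with $S$. By (F1), $\iota_m$ is a chain map and (1) holds.

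A generator over $v$ with $k$ labels $x_+$ has grading $\mu(v)+2k$. Modulo higher filtration, $a^{\otimes c(v)}$ multiplies it by $(-1)^k$. This proves (2). Finally, $\mu(v)=\SL(K)$ at the oriented resolution, which proves (3).
\end{proof}

\section{Invariance of the filtered classes}

\begin{theorem}\label{thm:main}
Let $f\colon\C(K)\to\C(K')$ be induced by an isotopy from $(K,\Bx)$ to $(K',\Bx')$. Suppose that $(K,\Bx)$ has defect at most $0$, and put $m=\min(\SL(K),\SL(K'))$. Then
\[
f\psi(K)=\pm\psi(K')+\delta\phi\qquad\text{for some }\phi\in\F_m\C^{-1}(K').
\]
If $\SL(K)=\SL(K')$, then also
\[
f\dpsi(K)=\pm\dpsi(K')+\delta\phi'\qquad\text{for some }\phi'\in\F_{m+2}\C^{-1}(K').
\]
\end{theorem}

When $\SL(K)=\SL(K')$, these are exactly the relations that a transverse isotopy is known to give \cite[Section 4.2]{LNS}, and we say that the invariants \emph{agree}. Corollary~\ref{cor:flype-defect} and Proposition~\ref{prop:noboxes} yield the following.

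\begin{corollary}\label{cor:main}
Let $K$ and $K'$ have the same smooth type and self-linking number. Then $\psi^+$, $\psi^-$, $\dpsi$ and Plamenevskaya's class agree for $K$ and $K'$, over $\Z$, in each of the following cases.
\begin{enumerate}
\item $K$ and $K'$ differ by a negative weighted flype. This includes \eqref{eq:flype} for every $k\in\Z$.
\item $\SL(K)\leq\maxtb(K)$. This includes pushoffs of Legendrian links with nonnegative rotation number.
\item $K$ is a cable of a positive torus knot.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an enlargement $\wt K$ by $\nu$ letters with $\SL(\wt K)\leq\maxtb(\wt K)$. Let $\wt K'$ be the corresponding enlargement of $K'$, and let $\wt f\colon\C(\wt K)\to\C(\wt K')$ be induced by the same ambient isotopy. By (F2), there is a sign $\epsilon$ for which
\[
z=\wt f\psi(\wt K)-\epsilon\,\psi(\wt K')
\]
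is a boundary in $\C(\wt K')$. The cycle $z$ lies in $\F_{m+\nu}$, and
\[
m+\nu\leq\SL(\wt K)\leq\maxtb(\wt K)=\maxtb(\wt K').
\]
By Lemma~\ref{lem:inject}, $z$ is already a boundary in $\F_{m+\nu}$.

Let $\rho$ and $\rho'$ be the maps of Section~\ref{sec:remove}. They take $\F_{m+\nu}$ to $\F_m$. By Lemma~\ref{lem:square} and (F1), $f\rho$ is homotopic to $\pm\rho'\wt f$ by a homotopy that also takes $\F_{m+\nu}$ to $\F_m$. Using Lemma~\ref{lem:remove} twice, we obtain
\[
[f\psi(K)]=\pm[f\rho\,\psi(\wt K)]=\pm[\rho'\wt f\psi(\wt K)]=\pm[\rho'\psi(\wt K')]=\pm[\psi(K')]
\]
in $H^0(\F_m\C(K'))$. This is the first assertion.

Now let $m=\SL(K)=\SL(K')$, and apply $1-\iota_m$ to the equation $f\psi^+(K)=\pm\psi^+(K')+\delta\phi$. Parts (1) and (3) of Lemma~\ref{lem:involution} give
\[
f\dpsi(K)=\pm\dpsi(K')+\delta(1-\iota_m)\phi.
\]
By part (2), $(1-\iota_m)\phi$ lies in $\F_{m+2}$.
\end{proof}

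After inverting $2$, a weaker hypothesis suffices for Plamenevskaya's class. The extra ingredient is the grading modulo $4$, used as in \cite[Section 4.3]{LNS}.

\begin{proposition}\label{prop:half}
Let $f$ be induced by an isotopy from $(K,\Bx)$ to $(K',\Bx')$. If $(K,\Bx)$ has defect at most $2$ and $\SL(K)=\SL(K')$, then
\[
f_*[\psi_{0,1}(K)]=\pm[\psi_{0,1}(K')]\quad\text{in }\Kh(K';\Z[\tfrac12]).
\]
\end{proposition}

\begin{proof}
Choose $\wt K$ with $M=\SL(\wt K)\leq\maxtb(\wt K)+2$, and work over $\Z[\frac12]$. Let $\C_+$ be the $(+1)$-eigenspace of $\iota_M$ on $\C(\wt K')$. It is a filtered direct summand, whose graded pieces are those with $j\equiv M\pmod 4$. For $j\leq M-4$ we have $j+1<\maxtb(\wt K')$. As in Lemma~\ref{lem:inject}, it follows that $H^0(\F_M\C_+)\to H^0(\C_+)$ is injective.

Write $u=\psi^++\psi^-$. On the enlargements, $u=(1+\iota_M)\psi^+$. By (F2) and Lemma~\ref{lem:involution}, the cycles $\wt fu(\wt K)$ and $\pm u(\wt K')$ are homologous in $\C_+$, and hence in $\F_M\C_+$. Applying $\rho'$ as before gives $[fu(K)]=\pm[u(K')]$ in $H^0(\F_{\SL(K)})$. The leading term of $u$ is $2\psi_{0,1}$.
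\end{proof}

\begin{remark}\label{rem:limits}
A pair separated by $\psi^+$, $\psi^-$ or $\dpsi$ must have $\SL>\maxtb$. A pair separated by Plamenevskaya's class over $\mathbb{Q}$ must have $\SL\geq\maxtb+3$. When $\SL>\maxtb$, the groups $\Kh^{-1,j}$ with $j<\SL$ can be nonzero, as for the knots listed in \cite[Section 4.5]{LNS}. For such links our argument applies only to isotopies that preserve suitable boxes. We do not know whether the conclusion of Theorem~\ref{thm:main} holds for all isotopies.
\end{remark}

\section{Invariance of the cohomotopy class}

Let $\X^j(K)$ be the Khovanov spectrum of \cite{LS1}. It has one cell for each generator of quantum grading $j$, and $\wt H^i(\X^j(K))=\Kh^{i,j}(K)$.

In any oriented diagram, each crossing joins two different Seifert circles. So no arrow of the Khovanov differential leaves the generator that labels the oriented resolution entirely by $x_-$. Collapsing all other cells defines a map to the sphere spectrum. For a closed braid, this is the invariant
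\[
\Psi(K)\in\pi_s^0(\X^{\SL(K)}(K))
\]
of \cite[Section 5]{LNS}. The co-Hurewicz map sends it to $[\psi_{0,1}(K)]$.

Lawson, Lipshitz and Sarkar \cite[Theorem 1]{LLS} proved that the Khovanov spectrum is functorial up to homotopy and sign, with the Reidemeister maps of \cite{LS1} and the saddle maps of \cite{LS2}. In our conventions, a cobordism $\Sigma$ from $K$ to $K'$ thus induces a map
\[
\Sigma_*\colon\pi_s^0(\X^j(K))\to\pi_s^0(\X^{j+\chi(\Sigma)}(K')).
\]
Up to sign, it depends only on the isotopy class of $\Sigma$ rel boundary, respects composition, and covers the map on Khovanov homology.

\begin{theorem}\label{thm:cohtpy}
Let $T$ be the trace of an isotopy from $(K,\Bx)$ to $(K',\Bx')$, and suppose that $(K,\Bx)$ has defect at most $0$. If $\SL(K)=\SL(K')$, then
\[
T_*\Psi(K)=\pm\Psi(K').
\]
Otherwise, $\Psi$ vanishes for the braid with the smaller self-linking number.
\end{theorem}

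\begin{corollary}
The invariant $\Psi$ agrees for $K$ and $K'$ in all three cases of Corollary~\ref{cor:main}. If a negative weighted flype changes the number of strands, then $\Psi$ and Plamenevskaya's class vanish for the braid with more strands.
\end{corollary}

We first lift Lemma~\ref{lem:remove} to spectra.

\begin{lemma}\label{lem:remove-spectrum}
For the cobordism $\Sigma$ of Section~\ref{sec:remove}, we have $\Sigma_*\Psi(\wt K)=\pm\Psi(K)$.
\end{lemma}

\begin{proof}
It suffices to remove one letter. Let $K^\circ$ be the intermediate diagram with the curl. Let $D$ be the diagram with one extra crossing whose $0$- and $1$-resolutions are $\wt K$ and $K^\circ$. Up to grading shifts, $\X(\wt K)$ is a subcomplex of $\X(D)$, with quotient the suspension of $\X(K^\circ)$. The saddle map $\X(K^\circ)\to\X(\wt K)$ is the desuspended Puppe map of this cofibration \cite{LS2}.

Let $\alpha$ and $\beta$ be the generators defining $\Psi(\wt K)$ and $\Psi(K^\circ)$, viewed as generators for $D$. No arrow leaves $\beta$. The only arrow leaving $\alpha$ is the split at the extra crossing, which sends $\alpha$ to $\pm\beta$. Hence the remaining cells form a subcomplex. Collapsing it maps our cofibration to a cofibration
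\[
S^N\to S^N\cup e^{N+1}\to S^{N+1},
\]
in which the cell is attached with degree $\pm1$. On the outer terms, the collapse gives $\Psi(\wt K)$ and the suspension of $\Psi(K^\circ)$. By naturality of the Puppe map, $\Psi(\wt K)$ pulls back to $\pm\Psi(K^\circ)$.

The Reidemeister I equivalence $\X(K)\to\X(K^\circ)$ is the inclusion of the cells in which the curl is $0$-resolved and its small circle is labeled $x_-$; see \cite{LS1} and \cite[Section 5.2]{LNS}. It takes the cell defining $\Psi(K)$ to that of $\beta$. So it pulls $\Psi(K^\circ)$ back to $\pm\Psi(K)$.
\end{proof}

\begin{lemma}\label{lem:hopf}
If $j\leq\maxtb(K)$, then the co-Hurewicz map $\pi_s^0(\X^j(K))\to\Kh^{0,j}(K)$ is injective. If $j<\maxtb(K)$, then $\pi_s^0(\X^j(K))=0$.
\end{lemma}

\begin{proof}
By (F3), the finite spectrum $\X^j(K)$ has no integral cohomology in positive degrees. By universal coefficients, $\wt H^i(\X^j(K);\pi_i^s)=0$ for $i>0$. The Atiyah--Hirzebruch spectral sequence then gives injectivity, as in \cite[Section 5.3]{LNS}. If $j<\maxtb(K)$, then $\Kh^{0,j}(K)=0$ as well.
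\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohtpy}]
Choose corresponding enlargements with $\SL(\wt K)\leq\maxtb(\wt K)$, and use the notation of Lemma~\ref{lem:square}.

Suppose that $\SL(K)=\SL(K')$. Apply Theorem~\ref{thm:main} to $\wt K$ and $\wt K'$, with no boxes. It shows that $\wt T_*\Psi(\wt K)$ and $\Psi(\wt K')$ have the same image in Khovanov homology, up to sign. By Lemma~\ref{lem:hopf}, they are equal up to sign. Lemmas~\ref{lem:square} and~\ref{lem:remove-spectrum} now give
\[
T_*\Psi(K)=\pm T_*\Sigma_*\Psi(\wt K)=\pm\Sigma'_*\wt T_*\Psi(\wt K)=\pm\Sigma'_*\Psi(\wt K')=\pm\Psi(K').
\]

If the self-linking numbers differ, then the smaller of $\SL(\wt K)$ and $\SL(\wt K')$ is less than $\maxtb(\wt K)$. The class $\Psi$ of that enlargement vanishes by Lemma~\ref{lem:hopf}, and Lemma~\ref{lem:remove-spectrum} finishes the proof.
\end{proof}

\section{Wu's invariants for large $n$}

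Let $H_n$ denote $\mathfrak{sl}_n$ Khovanov--Rozansky homology over $\CC$, graded as in \cite{Wu1}, and let $\overline K$ be the mirror of a closed braid $K$ on $b$ strands. Wu's invariant
\[
\psi_n(K)\in H_n^{0,-(n-1)\SL(K)}(\overline K)
\]
is represented by $x_1^{n-1}\cdots x_b^{n-1}$ on the oriented resolution. It is a transverse invariant up to a nonzero scalar.

\begin{theorem}\label{thm:wu}
Fix an oriented link type, and let $c$ be the number of negative crossings in some closed braid of maximal self-linking number representing it. Let $n\geq\max(3,c+2)$. If $K$ and $K'$ are closed braids of this type with $\SL(K)=\SL(K')$, then the isomorphism induced by any sequence of Reidemeister moves from $K$ to $K'$ takes $\psi_n(K)$ to $\lambda\psi_n(K')$ for some $\lambda\in\CC^\times$.
\end{theorem}

The idea is to use a deformation whose parameter has large degree. Let $\deg x=2$ and $\deg t=2(n-1)$, and take the potential whose derivative is proportional to $x^n-tx$. We use the following results.

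\begin{enumerate}
\item[(W1)] For $n\geq3$, Krasner's equivariant theory \cite{Kra} gives a bounded complex $C_t$ of finitely generated graded free $\CC[t]$-modules, such that $C_t/tC_t$ computes $H_n$. Reidemeister moves induce graded homotopy equivalences. On homology, these commute with the action of a marked point on each component.

\item[(W2)] At $t=1$ the homology is a direct sum of lines, one for each assignment of a root of $x^n-x$ to each component. On each line, a marked point acts by the assigned root. The line for the zero assignment is spanned by the class of $\prod_i(x_i^{n-1}-1)$ on the oriented resolution. See \cite{Gor,Wu2}, and also \cite{LL}.

\item[(W3)] If a closed braid $K_0$ has $c$ negative crossings, then $H_n^{*,k}(\overline{K_0})=0$ for $k>-(n-1)\SL(K_0)+2c$ \cite[Theorem 1.1]{Wu1}.
\end{enumerate}

For $n=3$, deformed cycles like the one below were studied as transverse invariants by Collari \cite{Col2}.

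\begin{proof}[Proof of Theorem~\ref{thm:wu}]
Put $j=-(n-1)\SL(K)$. The element
\[
\beta(K)=\prod_{i=1}^b(x_i^{n-1}-t)
\]
on the oriented resolution lies in $C_t^{0,j}(\overline K)$. Its differential is a homogeneous element of a graded free $\CC[t]$-module, and vanishes at $t=1$ by (W2). Hence $\beta(K)$ is a cycle. At $t=0$ it represents $\psi_n(K)$.

Let $f$ be the equivalence given by the Reidemeister moves. At $t=1$, it preserves the line on which all marked points act by zero. So for some $\lambda\in\CC^\times$, the homogeneous class
\[
z=[f\beta(K)]-\lambda[\beta(K')]\in H^{0,j}(C_t(\overline{K'}))
\]
vanishes at $t=1$. By the long exact sequence for multiplication by $t-1$, we have $z=(t-1)y$ for some class $y$. Comparing homogeneous components shows that $t^ez=0$ for some $e\geq0$. Take the least such $e$.

Suppose that $e\geq1$. Then $t^{e-1}z$ is nonzero and is killed by $t$. By the long exact sequence for multiplication by $t$, it is the image of a nonzero element of
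\[
H_n^{-1,\;j+2e(n-1)}(\overline{K'}).
\]
But $j\geq-(n-1)\maxsl$ and $n-1>c$, so this group is zero by (W3). Therefore $z=0$, and setting $t=0$ proves the theorem.
\end{proof}

\begin{thebibliography}{NOT}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BM]{BM} J.~Birman and W.~Menasco, \emph{Stabilization in the braid groups I: MTWS}, Geom. Topol. \textbf{10} (2006), 413--540.

\bibitem[Co1]{Col1} C.~Collari, \emph{On transverse invariants from Khovanov-type homologies}, arXiv:1705.03481.

\bibitem[Co2]{Col2} C.~Collari, \emph{Transverse link invariants from the deformations of Khovanov $\mathfrak{sl}_3$-homology}, arXiv:1806.00752.

\bibitem[ELT]{ELT} J.~Etnyre, D.~LaFountain and B.~Tosun, \emph{Legendrian and transverse cables of positive torus knots}, Geom. Topol. \textbf{16} (2012), 1639--1689.

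\bibitem[Go]{Gor} B.~Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem[KS]{KS} M.~Khovanov and T.~Sano, \emph{Symmetries of equivariant Khovanov homology}, arXiv:2509.03785.

\bibitem[Kr]{Kra} D.~Krasner, \emph{Equivariant $sl(n)$-link homology}, Algebr. Geom. Topol. \textbf{10} (2010), 1--32.

\bibitem[LLS]{LLS} T.~Lawson, R.~Lipshitz and S.~Sarkar, \emph{Homotopy functoriality for Khovanov spectra}, J. Topol. \textbf{15} (2022); arXiv:2104.12907.

\bibitem[LL]{LL} L.~Lewark and A.~Lobb, \emph{New quantum obstructions to sliceness}, Proc. Lond. Math. Soc. \textbf{112} (2016), 81--114.

\bibitem[LNS]{LNS} R.~Lipshitz, L.~Ng and S.~Sarkar, \emph{On transverse invariants from Khovanov homology}, Quantum Topol. \textbf{6} (2015), 475--513.

\bibitem[LS1]{LS1} R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014), 983--1042.

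\bibitem[LS2]{LS2} R.~Lipshitz and S.~Sarkar, \emph{A refinement of Rasmussen's $s$-invariant}, Duke Math. J. \textbf{163} (2014), 923--952.

\bibitem[Ng]{Ng} L.~Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

\bibitem[NOT]{NOT} L.~Ng, P.~Ozsv\'ath and D.~Thurston, \emph{Transverse knots distinguished by knot Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 461--490.

\bibitem[Pl]{Pla} O.~Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. \textbf{13} (2006), 571--586.

\bibitem[Ra]{Ras} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Sa]{San} T.~Sano, \emph{A description of Rasmussen's invariant from the divisibility of Lee's canonical class}, J. Knot Theory Ramifications \textbf{29} (2020).

\bibitem[Wu1]{Wu1} H.~Wu, \emph{Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3365--3389; arXiv:math/0508064.

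\bibitem[Wu2]{Wu2} H.~Wu, \emph{On the quantum filtration of the Khovanov--Rozansky cohomology}, Adv. Math. \textbf{221} (2009), 54--139.

\end{thebibliography}

\end{document}
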